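# Burgers turbulence without convexity: sharp Sobolev estimates for kick-forced viscous conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boritchev proved that solutions of the kick-forced generalised Burgers equation with strongly convex flux have $W^{m,p}$ norms of order $\nu^{-\max(0,m-1/p)}$. His upper bound excludes $m\ge2$, $p=1$. We remove the convexity assumption and close this gap. Our results cover every polynomial flux of degree at least two. If the highest order of a zero of $f''$ is $k-1$, the Burgers exponents persist between kicks for all $(m,p)$, except for $m=1$ and $p\le 2k/(k+1)$. In that range we find a different exponent and show that it is sharp. The main tool is a bound on the total variation of $f'(u)$ that is uniform in the viscosity and in the initial datum.

## 1. Introduction

On $S^1=\mathbb R/\mathbb Z$ consider
$$u_t+f(u)_x=\nu u_{xx},\qquad 0<\nu\le1,\tag{1}$$
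with a smooth deterministic initial datum $u_0$ of zero mean. Write $|\cdot|_p$ for the $L^p$ norm, and put
$$|v|_{m,p}=|\partial_x^mv|_p,\qquad \gamma=\gamma(m,p)=\max(0,m-1/p).$$
A solution of the *kicked equation* solves (1) on each interval $[j,j+1)$ and satisfies $u(j)=u(j^-)+\zeta_j$ for integers $j\ge1$. For the kicked equation we always assume:

**(K)** The $\zeta_j$ are i.i.d. smooth functions with zero space mean. They satisfy $\mathbb E\zeta_j=0$ and $I_0:=\mathbb E|\zeta_j|_2^2>0$, and all their $C^m$ norms have finite moments of all orders. Each derivative of $f$ grows at most polynomially.

### Previous results

Suppose that $f''\ge\sigma>0$ and that the kicks have exponential moments. Building on work of Kuksin and of Biryuk [Bi], Boritchev [B1, Theorem 7.1] proved, uniformly in $u_0$, that
$$\mathbb E\sup_{j\le t<j+1}|u(t)|_{m,p}^n\le C\nu^{-n\gamma}\qquad(j\ge2,\ n\ge1),\tag{2}$$
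$$\frac1T\int_t^{t+T}\mathbb E|u(s)|_{m,p}^n\,ds\ge c\nu^{-n\gamma}\qquad(t\ge2,\ T\ge T_0,\ n\ge2).\tag{3}$$
The case $m\ge2$, $p=1$ is excluded from (2).

Later work treats all $n>0$, white forcing, decaying solutions, structure functions and multidimensional potential flows [B2, B3, B4, BK]. All of it assumes strong convexity and starts from the Oleinik–Kruzhkov one-sided bound on $u_x$. That bound fails when $f$ has an inflection point.

For non-convex fluxes, invariant measures are studied in [DV, MR]. For the *inviscid* equation, Cheng [C] and Marconi [M] proved that $f'(u(t))$ has bounded variation when the zeros of $f''$ have finite order. Their proofs use characteristics. I know of no earlier version of their estimate that is uniform in $\nu>0$, and of no matching bounds (2)–(3) without strong convexity.

### New results

We replace convexity by the following assumption.

**(F)** $f\in C^\infty(\mathbb R)$, $\liminf_{|v|\to\infty}|f''(v)|>0$, and every zero of $f''$ has finite order.

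Then $f''$ has finitely many zeros $z_i$, of orders $k_i-1\ge1$. Put $k=\max k_i$, with $k=1$ if there are no zeros. Thus $k=1$ in [B1], and $k=2$ for $f=u^3$. Set
$$p_*=\frac{2k}{k+1},\qquad \beta=1-\frac1{p_*}=\frac{k-1}{2k}.$$
Call $(m,p)$ *exceptional* if $k\ge2$, $m=1$ and $p\le p_*$. Throughout, $m\ge0$ is an integer and $1\le p\le\infty$. Constants never depend on $\nu$, $u_0$ or time.

**Theorem 1.** *Assume (F) and let $\tau>0$. Every solution of (1) satisfies, for $t\ge\tau$,*
$$\int\big(|f''(u)|+\nu^\beta\big)|u_x|\,dx\le C.\tag{4}$$
*If $(m,p)$ is not exceptional, then $|u(t)|_{m,p}\le C\nu^{-\gamma}$. For exceptional pairs,*
$$|u(t)|_{1,p}\le C\nu^{-\beta}\quad(p<p_*),\qquad |u(t)|_{1,p_*}\le C\nu^{-\beta}\log^{1/p_*}(2/\nu).$$
*Here $C$ depends only on $f,\tau,m,p$.*

These bounds therefore hold for every realisation of the kicked equation, at all times in $\mathcal T_\tau=\bigcup_{j\ge0}[j+\tau,j+1)$. Define
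$$\langle A\rangle=\frac1T\int_{[t,t+T]\cap\mathcal T_\tau}\mathbb E\,A(u(s))\,ds,\qquad \delta_\ell u=u(\cdot+\ell)-u.$$

**Theorem 2.** *Assume (F) and (K). There are $\tau_0,T_0>0$ such that the following hold for $0<\tau\le\tau_0$, $t\ge1$, $T\ge T_0$ and $n>0$.*

*(a) The upper bound (2) holds for all $m$, all $p\ge k$ and all $j\ge1$.*

*(b) For every non-exceptional pair,*
$$c\nu^{-n\gamma}\le\langle|u|_{m,p}^n\rangle\le C\nu^{-n\gamma}.$$
*The lower bound, and hence (3), holds for every pair.*

*(c) If $k\le p<\infty$ and $C\nu\le\ell\le c$, then $c\ell\le\langle|\delta_\ell u|_p^p\rangle\le C\ell$.*

*The constants depend only on $f$, the law of the kicks, and $\tau,m,p,n$.*

For $k=1$ this contains the main theorem of [B1] together with the missing case $p=1$. If all zeros of $f''$ are simple, (2) and (3) hold verbatim for all $p\ge2$, and so for all $H^m$ norms.

The exceptional range cannot be avoided.

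**Proposition 3.** *Let $k\ge2$, and suppose $f''$ vanishes to order $k-1$ at $0$, as for $f=u^{k+1}$. For each $t_1>0$ there is $c>0$ such that, for every $\nu$, some solution of (1) with $|u_0|_\infty\le1$ satisfies $|u(t)|_{1,1}\ge c\nu^{-\beta}$ on $[0,t_1]$.*

So the exponent $\beta$ and the threshold $p_*$ are optimal. If in addition $\mathbb P(\zeta_j=0)>0$, then (2) is false for $m=1$, $p<p_*$. I do not know whether the logarithm at $p=p_*$ is needed.

**Convention.** In Sections 2–5, $u$ solves (1), and each bound is proved for $t\ge\tau$ with $\tau\in(0,1]$ arbitrary. Once a bound is proved, we shift the origin of time and assume it for all $t\ge0$. For given $(m,p)$ this happens finitely many times, so the total shift is as small as we wish.

## 2. Three lemmas

We recall Oleinik's inequality, which follows from the maximum principle for $tw_x$ (see [B1, Lemma 3.1]). Let $w$ be a periodic solution of (1), of any mean, with values in an interval where $\pm f''\ge\sigma>0$. Then $\pm w_x\le1/(\sigma t)$. Consequently
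$$|w_x|_1\le \frac2{\sigma t},\qquad \Big|w-\int w\Big|_\infty\le\frac1{\sigma t}.$$

**Lemma 4.** $|u(t)|_\infty\le C(1+1/t)$.

*Proof.* Choose $R,\sigma>0$ with $|f''(v)|\ge\sigma$ for $|v|\ge R$. Let $M(t)=|u(t)|_\infty$, which is non-increasing. At time $s=3t/4$, start a solution $w$ from a smooth function lying between $R+u(s)_+$ and $R+1+u(s)_+$. Here and below $x_\pm=\max(\pm x,0)$.

By comparison, $w\ge\max(u,R)$ at later times. Since $u$ has zero mean, $\int w\le R+1+M(s)/2$. Oleinik's inequality for $w$, together with the symmetric argument from below, gives
$$M(t)\le R+1+\frac4{\sigma t}+\frac12M(3t/4).$$
Iterating, we get $M(t)\le2(R+1)+12/(\sigma t)$. ∎

Let $P_\ell=\exp(\ell^2\partial_x^2)$, so that $|P_\ell v|_{m,p}\le C\ell^{-m}|v|_p$. We use the Gagliardo–Nirenberg inequality for zero-mean functions [N]:
$$|v|_{j,mp/j}\le C|v|_\infty^{1-j/m}|v|_{m,p}^{j/m},\qquad1\le j\le m,\quad 1\le p\le\infty.\tag{5}$$

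**Lemma 5.** *Let $m\ge1$. Suppose that for $0\le t<1$ we have $|u|\le M$ and $|P_\ell u(t)|_{m,p}\le A\ell^{-m}$ for all $0<\ell\le\nu$. Then, for $0<t<1$,*
$$|u(t)|_{m,p}\le C_MA\nu^{-m}t^{-m/2},\qquad |u(t)|_{m,p}\le2|u(0)|_{m,p}+C_MA\nu^{-m}.$$
*If the derivatives of $f$ grow polynomially, then $C_M$ grows polynomially in $M$.*

*Proof.* The chain rule, Hölder's inequality and (5) give $|f(u)|_{m,p}\le L|u|_{m,p}$, where $L=C(1+M)^m\|f\|_{C^m[-M,M]}$. Put $Y(t)=|u(t)|_{m,p}$. Duhamel's formula yields, for $0<s\le t$,
$$Y(t)\le|P_{\sqrt{\nu s}}\,u(t-s)|_{m,p}+CL\sqrt{s/\nu}\,\sup_{[t-s,t]}Y.$$
Let $\delta\le1/2$ be the largest number with $CL\sqrt\delta\le2^{-1-m/2}$. For the first bound take $s=\delta\nu t$, multiply by $t^{m/2}$, take the supremum in $t$, and absorb the last term. For the second take $s=\min(t,\delta\nu)$ and absorb without the weight. ∎

By Lemma 4 we may assume $|u|\le M$ for a fixed $M$. Lemma 5 gives
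$$|u|_{m,\infty}\le C\nu^{-m}.\tag{6}$$
If $k=1$, Oleinik's inequality gives $|u|_{1,1}\le C$, which implies (4). Lemma 5 with $p=1$ and $A=C\nu$ then gives $|u|_{m,1}\le C\nu^{1-m}$ for $m\ge1$. Interpolating with (6) proves Theorem 1 for $k=1$. **Until the end of Section 5 we assume $k\ge2$.**

Define $h$ by $h=0$ on $(-\infty,1]$ and $h''=\frac23\mathbf 1_{[1,2]}$. Put $h_j(y)=\int_0^ys^jh''(s)\,ds$ for $j=1,2$. Explicitly,
$$h=\frac{(y-1)^2}3,\quad h_1=\frac{y^2-1}3\quad\text{on }[1,2];\qquad h=\frac{2y}3-1,\quad h_1=1\quad\text{on }[2,\infty).$$
Also $0\le h_2\le2$.

**Lemma 6.** *Let $G\in C^2$ have no zeros, and let $y=u_x/G(u)$. Then*
$$\frac d{dt}\int h(y)=-\nu\int h''(y)y_x^2-\int f''(u)u_xh_1(y)+\nu\int G''(u)u_xh_2(y).\tag{7}$$
*Moreover, $\int b(u)|u_x|$ is non-increasing in time for every smooth $b>0$.*

*Proof.* Let $X'=1/G$, so that $y=X(u)_x$. By (1),
$$X(u)_t=\nu y_x-f'(u)y+\nu G'(u)y^2.$$
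Differentiate in $x$, multiply by $h'(y)$ and integrate by parts:
$$\frac d{dt}\int h(y)=-\nu\int h''(y)y_x^2+\int f'(u)\,h_1(y)_x-\nu\int G'(u)\,h_2(y)_x.$$
Another integration by parts gives (7).

For the last claim take $G=\eta/b$, multiply (7) by $\eta$, integrate in time, and let $\eta\downarrow0$. The last two terms tend to zero, while $\eta\int h(y)\to\frac23\int b(u)(u_x)_+=\frac13\int b(u)|u_x|$. ∎

## 3. The variation of the characteristic speed

This section proves (4). We apply (7) with two thresholds, one for each sign of $u_x$. The threshold is low where the flow expands, meaning $f''(u)u_x>0$, and high where it compresses. All pointwise estimates in the variable $v$ are on $[-M,M]$, which we may assume contains the $z_i$.

**Step 1: the thresholds.** Let $1\le K\le1/\nu$ and $\mu=K\nu$. Define
$$\rho_i(v)=\big((v-z_i)^2+\mu^{1/k_i}\big)^{1/2},\qquad b=b_\mu=\prod_i\rho_i^{k_i-1},$$
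$$Q(v)=\prod_i(v-z_i),\qquad I=\bigcup_i\{|v-z_i|\le\mu^{1/(2k_i)}\}.$$
If $z_j$ is a zero nearest to $v$, then $\rho_i\asymp1$ for $i\ne j$, and
$$b\asymp\rho_j^{k_j-1},\qquad|f''|\asymp|v-z_j|^{k_j-1},\qquad|Q|\asymp|v-z_j|,\qquad\mu\le\rho_j^{2k_j}.$$
It follows that
$$|f''|+\mu^\beta\le Cb,\qquad b\le C|f''|\ \text{ off }I,\qquad b^2Q^2\le C\mu\ \text{ on }I.\tag{8}$$
It also follows that $b_\nu\le b_\mu\le CK^{1/2}b_\nu$, and that $|(\mu/b)''|\le C\mu/(b\rho_j^2)\le Cb$.

For $\kappa\in(0,1]$, to be fixed later, set
$$\Gamma_\pm=\kappa\Big(\frac\mu b+(f'')_\mp Q^2\Big).$$
The function $f''Q^2$ vanishes to order $k_i+1\ge3$ at $z_i$. Hence $(f'')_\mp Q^2$ is $C^2$, with second derivative bounded by $C|f''|$. With constants independent of $\kappa$ and $K$, we obtain
$$\begin{aligned}|\Gamma_\pm''|&\le C\kappa b&&\text{everywhere},\\ \Gamma_\pm&\le C\mu/b&&\text{on }I\cup\{\pm f''\ge0\},\\ \Gamma_\pm&\ge c\kappa\,bQ^2&&\text{on }\{\pm f''<0\}.\end{aligned}\tag{9}$$

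**Step 2: a differential inequality.** Put
$$y_\pm=\pm\frac{\nu u_x}{\Gamma_\pm(u)},\qquad \omega=1-h_1(y_+)-h_1(y_-).$$
At each point at most one of $y_\pm$ is positive, so $0\le\omega\le1$. Define
$$H=\sum_\pm\int h(y_\pm),\qquad D=\nu\sum_\pm\int h''(y_\pm)(\partial_xy_\pm)^2,$$
$$V=V_\mu=\int b(u)|u_x|,\qquad W=\int\omega\,b(u)|u_x|.$$
Since $\Gamma_\pm\ge\kappa\mu/b$, we have $0\le H\le V/(\kappa K)$.

Add the identities (7) for $G=\pm\Gamma_\pm/\nu$. Using $\int f''(u)u_x=0$ and (9), we get
$$H'\le-D+\int\omega f''(u)u_x+C\kappa V.$$
Where $\omega\neq0$ and $\pm u_x>0$, we have $\nu|u_x|\le2\Gamma_\pm(u)$. If moreover $u\in I$ or $f''(u)u_x\ge0$, then (9) gives $b(u)|u_x|\le CK$. At all remaining points with $\omega\ne0$, (8) gives $f''(u)u_x\le-cb(u)|u_x|$. Therefore
$$H'\le-D-cW+CK+C\kappa V.\tag{10}$$

**Step 3: $D$ and $W$ control $V$.** For every bounded Borel function $\phi$ we have $\int\phi(u)u_x=0$. Taking $\phi=b\operatorname{sgn}f''$ shows that exactly half of $V$ comes from compression:
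$$\tfrac12V=\sum_\pm\int b_\pm(u)(u_x)_\pm,\qquad\text{where } b_\pm:=b\,\mathbf 1_{\{\pm f''<0\}}.$$
Let $\theta$ equal $0$ on $(-\infty,1]$ and $1$ on $[3/2,\infty)$, and be affine in between. Since $\omega\ge1/2$ where $0\le y_\pm\le3/2$,
$$\tfrac12V\le2W+\sum_\pm\int b_\pm(u)|u_x|\,\theta(y_\pm).$$

Fix smooth cutoffs $\chi_i$ with small disjoint supports and with $\chi_i=1$ near $z_i$. Put
$$B_\pm(v)=\mathbf 1_{\{\pm f''(v)<0\}}\sum_i\chi_i(v)\int_{z_i}^vb.$$
These functions are uniformly Lipschitz, because the sum vanishes at every $z_i$. They satisfy $|B_\pm|\le Cb|Q|$.

The difference $b_\pm-B_\pm'$ is bounded. It vanishes a.e. on a fixed neighbourhood of the zeros, and also outside $\{\pm f''<0\}$. So where $(b_\pm-B_\pm')(u)\,\theta(y_\pm)\ne0$ we have $\nu|u_x|\ge c\kappa$, by (9). Integrating by parts, we obtain
$$\int b_\pm(u)|u_x|\theta(y_\pm)\le\int|B_\pm(u)|\,\theta'(y_\pm)\,|\partial_xy_\pm|+C\kappa^{-1}\nu|u_x|_2^2.$$
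Where the first integrand on the right is nonzero, we have $h''(y_\pm)=2/3$ and $\omega\ge1/2$. At such points (9) also gives
$$B_\pm(u)^2\le Cb^2Q^2\le C\kappa^{-1}b\,\Gamma_\pm\le C\kappa^{-1}\nu\,b(u)|u_x|.$$
By Cauchy–Schwarz that integral is at most $C\kappa^{-1/2}(DW)^{1/2}$. Hence
$$V\le C\kappa^{-1/2}(D+W)+C\kappa^{-1}\nu|u_x|_2^2.\tag{11}$$

**Step 4: conclusion.** By (10) and (11),
$$H'\le-(c\kappa^{1/2}-C\kappa)V+CK+C\kappa^{-1/2}\nu|u_x|_2^2.$$
Fix $\kappa$ so small that the bracket is positive. Integrate over $[t/2,t]$ with $t\le1$. We use the energy bound $2\nu\int_0^\infty|u_x|_2^2\,dt\le M^2$, the monotonicity of $V_\mu$, and $V_\nu\le V_\mu\le CK^{1/2}V_\nu$. This gives
$$tV_\nu(t)\le C\big(K+K^{-1/2}V_\nu(t/2)\big).$$
The same inequality holds for $K>1/\nu$, because monotonicity and the energy bound give $tV_\nu(t)\le C\nu^{-1/2}$. We may therefore choose $K=(1+V_\nu(t/2))^{2/3}$, and we find
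$$t(1+V_\nu(t))\le C(1+V_\nu(t/2))^{2/3}.$$
The finite number $Z=\sup_{0<t\le1}t^3(1+V_\nu(t))$ thus satisfies $Z\le CZ^{2/3}$. Hence $Z\le C$. By monotonicity, $V_\nu(t)\le C\tau^{-3}$ for all $t\ge\tau$, and (8) gives (4). ∎

## 4. First derivatives

Let $d(v)=\min_i|v-z_i|$. Since $|f''|\ge c\,d^{k-1}$ on $[-M,M]$, (4) implies
$$\int_{d(u)\ge\epsilon}|u_x|\le C\epsilon^{1-k}\qquad(\epsilon>0).\tag{12}$$
Put $g=\nu u_x$, so that $|g|\le C$ by (6). For $\lambda=\epsilon^{k+1}>0$ and $y=|g|/\lambda$, define
$$H_\lambda=\frac\lambda\nu\int h(y),\qquad D_\lambda=\nu\int h''(y)y_x^2,\qquad S=\int|u_x|\,h_1(y)^2.$$
Lemma 6 with $G=\pm\lambda/\nu$, together with (4), gives
$$\frac\nu\lambda H_\lambda'+D_\lambda\le C.\tag{13}$$

Since $h(y)\le yh_1(y)^2$, we have $H_\lambda\le S$. Let $B(v)=\int_0^v\mathbf 1_{\{d<\epsilon\}}$, so that $|B|\le C\epsilon$. By (12), integration by parts and Cauchy–Schwarz,
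$$\begin{aligned}S&\le C\epsilon^{1-k}+\int B(u)_x\operatorname{sgn}(u_x)\,h_1(y)^2\\&\le C\epsilon^{1-k}+C\epsilon\int h_1(y)h''(y)|y_x|\\&\le C\epsilon^{1-k}+C\epsilon\,(D_\lambda/\nu)^{1/2}(\nu S/\lambda)^{1/2}.\end{aligned}$$
Thus $H_\lambda\le S\le C\epsilon^{1-k}(1+D_\lambda)$, and (13) yields
$$H_\lambda'\le-\frac{c\,\epsilon^{2k}}\nu\big(H_\lambda-C\epsilon^{1-k}\big).$$
By (4), $H_\lambda(0)\le|u_x(0)|_1\le C\nu^{-\beta}$. Using $e^{-x}\le Cx^{-\beta}$, we get for $t\ge\tau$
$$H_\lambda(t)\le C\epsilon^{1-k}+C\nu^{-\beta}e^{-c\tau\epsilon^{2k}/\nu}\le C\epsilon^{1-k}=C\lambda^{1-p_*}.$$

Now $h(y)\ge y/6$ for $y\ge2$. Combining the last bound with (4) and (13), and shifting time, we have for all $\lambda>0$ and $0\le s<s'$
$$\int_{|g|>\lambda}|u_x|\le C\min(\lambda^{1-p_*},\nu^{-\beta}),\qquad\int_s^{s'}D_\lambda\,dt\le C(s'-s+\nu\lambda^{-p_*}).\tag{14}$$
For $1<p<\infty$, the layer-cake formula gives
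$$\nu^{p-1}|u_x|_p^p=\int|g|^{p-1}|u_x|\le C\int_0^C\lambda^{p-2}\min(\lambda^{1-p_*},\nu^{-\beta})\,d\lambda.$$
The two terms in the minimum agree at $\lambda=\nu^{1/p_*}$. So the right side is $O(1)$ for $p>p_*$, is $O(\log(2/\nu))$ for $p=p_*$, and is $O(\nu^{p/p_*-1})$ for $p<p_*$.

The cases $p=1$ and $p=\infty$ are (4) and (6). This proves Theorem 1 for $m=1$. In particular, since $p_*<2$,
$$|g|_2^2\le C\nu.\tag{15}$$

## 5. Higher derivatives

By (6) and Hölder's inequality, it remains to prove
$$|u(t)|_{m,1}\le C\nu^{1-m}\qquad(m\ge2).\tag{16}$$
The argument used for $k=1$ is not available, because $|u|_{1,1}$ is no longer bounded. We treat the values of $u$ near each $z_i$ separately, in a frame moving at speed $f'(z_i)$.

Fix $\epsilon_0\in(0,1]$ so that the intervals $|v-z_i|\le2\epsilon_0$ are disjoint. Fix a smooth $\chi$ with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. For $0<\epsilon\le\epsilon_0$ put
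$$X_i(v)=\int_{z_i}^v\chi\Big(\frac{w-z_i}\epsilon\Big)dw,\qquad\text{so that } |X_i|\le2\epsilon.$$
By (12),
$$\Big|u-\sum_iX_i(u)\Big|_{1,1}\le C\epsilon^{1-k},\qquad|X_i'(u)_x|_1\le C\epsilon^{-k}.\tag{17}$$
Equation (1) gives
$$\big(\partial_t+f'(z_i)\partial_x-\nu\partial_x^2\big)X_i(u)=-X_i'(u)\big(f'(u)-f'(z_i)\big)u_x-X_i'(u)_x\,g.\tag{18}$$
On the support of $X_i'$ we have $|f'(v)-f'(z_i)|\le C\epsilon|f''(v)|$. By (4), the first term on the right of (18) therefore has $L^1$ norm at most $C\epsilon$.

Suppose the right side of (18) is written as $F_i+\partial_xE_i$. Apply Duhamel's formula on $[t-\tau,t]$. The constant drift only produces translations. For $m\ge3$, the initial term contributes to $|P_\ell X_i(u(t))|_{m,1}$ at most
$$C(\ell^2+\nu\tau)^{(1-m)/2}\nu^{-\beta}\le C\ell^{2-m}\nu^{-1+1/(2k)}.$$
Together with (17), this gives
$$\begin{aligned}\nu\ell^{m-2}|P_\ell u(t)|_{m,1}\le{}&\frac{C\nu\epsilon^{1-k}}\ell+C\nu^{1/(2k)}\\&+C\sum_i\int_0^\tau\frac{|F_i(t-s)|_1+\ell^{-1}|E_i(t-s)|_1}{(1+\nu s/\ell^2)^{m/2}}\,\frac{\nu\,ds}{\ell^2}.\end{aligned}\tag{19}$$

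**The case $m\ge3$.** Take $\epsilon=\epsilon_0$ and $E_i=0$. Then $|F_i|_1\le C$, so the right side of (19) is at most $C\nu/\ell$ for $\ell\le\nu$. Thus $|P_\ell u|_{m,1}\le C\nu\ell^{-m}$ for these $\ell$, and Lemma 5 gives (16).

**The case $m=2$.** We use the identity
$$u_{xx}=\partial_x^2P_{\sqrt\nu}\,u-2\int_0^{\sqrt\nu}\ell^2\,\partial_x^4P_\ell u\,\frac{d\ell}\ell.$$
The first term is $O(1/\nu)$ in $L^1$. So is the part of the integral with $\ell\le\nu\epsilon_0^{-k}$, by (16) for $m=4$. It therefore suffices to show that
$$\nu\ell^2|P_\ell u(t)|_{4,1}\le C\epsilon^{1/2}\log(2/\epsilon)\quad\text{for }\ \ell=\nu\epsilon^{-k},\ \ \nu^{1/(2k)}\le\epsilon\le\epsilon_0,\tag{20}$$
since the right side is integrable with respect to $d\epsilon/\epsilon$.

Let $\lambda=\epsilon^{k+1}$, and put
$$\tilde g=\operatorname{sgn}(g)(|g|-\lambda)_+,\qquad J=\nu\int_{|g|>\lambda}\frac{g_x^2}{g^2}.$$
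We have $J\le\frac32\sum_{n\ge0}D_{2^n\lambda}$, and only $O(\log(2/\epsilon))$ of these terms are nonzero. Also $\nu\lambda^{-p_*}=\ell^2/\nu$. So (14) gives
$$\frac\nu{\ell^2}\int_s^{s+\ell^2/\nu}J\,dt\le C\log(2/\epsilon)\qquad(s\ge0).\tag{21}$$

Write the last term of (18) as
$$-X_i'(u)_x(g-\tilde g)+X_i'(u)\tilde g_x+\partial_xE_i,\qquad E_i=-X_i'(u)\tilde g.$$
By (17), the first summand has $L^1$ norm at most $C\lambda\epsilon^{-k}=C\epsilon$. By (14), $|E_i|_1\le C\nu\epsilon^{1-k}=C\epsilon\ell$.

For the middle summand, note that $|\tilde g_x|_1\le CJ^{1/2}$, by Cauchy–Schwarz and (15). Integrating by parts and using (14), we get
$$\frac1\nu\int_{|g|>\lambda}X_i'(u)g^2=\int X_i(u)_x\,\tilde g+\lambda\int_{|g|>\lambda}X_i'(u)|u_x|\le C\epsilon J^{1/2}+C\epsilon^2.$$
A second application of Cauchy–Schwarz gives
$$|X_i'(u)\tilde g_x|_1\le J^{1/2}\big(C\epsilon J^{1/2}+C\epsilon^2\big)^{1/2}\le C\epsilon^{1/2}(1+J).$$
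Altogether, $|F_i|_1+\ell^{-1}|E_i|_1\le C\epsilon^{1/2}(1+J)$.

Insert this in (19) with $m=4$. The first two terms there are at most $C\epsilon$. Split the integral into intervals of length $\ell^2/\nu$ and apply (21) to each. This proves (20), and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Now $k\ge1$ is arbitrary and $u$ solves the kicked equation. On $[j,j+1)$, with $j\ge1$, we write $\Theta$ for any quantity bounded by a fixed polynomial in finitely many $C^m$ norms of $\zeta_j$. All moments of $\Theta$ are bounded uniformly in $j$.

Theorem 1 applies to $u(j^-)$. In particular $|u|\le\Theta$ on $[j,j+1)$.

### Part (a)

On a bounded interval, (F) gives $|v-w|^k\le C\big|\int_w^v|f''|\big|$. Hence, at time $j^-$ and at times in $\mathcal T_\tau$,
$$|u(y)-u(x)|^k\le C\int_x^y|f''(u)u_x|\qquad(x\le y).\tag{22}$$
By (4) and (22), there is a smooth periodic $\rho\ge0$ with $\int_0^1\rho\le\Theta$ such that
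$$|u(j,y)-u(j,x)|^k\le\int_x^y\rho\qquad(0\le y-x\le1).$$

We propagate this inequality with the classical two-point maximum principle. Let $\Lambda$ solve
$$\Lambda_t+f'(u)\Lambda_x=\nu\Lambda_{xx},\qquad\Lambda(j,x)=\int_0^x\rho,$$
with $\Lambda-x\int_0^1\rho$ periodic. Consider
$$\Psi(t,x,y)=|u(t,y)-u(t,x)|^k-\Lambda(t,y)+\Lambda(t,x).$$
Since $|\cdot|^k$ is convex, $\Psi$ is a subsolution for the operator
$$\partial_t+f'(u(t,x))\partial_x+f'(u(t,y))\partial_y-\nu(\partial_x^2+\partial_y^2).$$
(For $k=1$ it is the maximum of two solutions.) It is invariant under $(x,y)\mapsto(x+1,y+1)$. It is non-positive when $t=j$, when $y=x$, and when $y=x+1$. Hence $\Psi\le0$ on the strip $0\le y-x\le1$.

Integrating in $x$ gives $|\delta_ru(t)|_k^k\le\Theta|r|$ on $[j,j+1)$. Writing $P_\ell$ as convolution with a Gaussian, we deduce
$$|u-P_\ell u|_k\le\Theta\ell^{1/k},\qquad|P_\ell u|_{m,k}\le\Theta\ell^{1/k-m}\quad(m\ge1).\tag{23}$$

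The pairs $(m,k)$ and $(m,\infty)$ are never exceptional. So $|u(j)|_{m,p}\le\Theta\nu^{-\gamma}$ for $p=k$ and for $p=\infty$. Apply the second bound of Lemma 5, with $A=\Theta\nu^{1/k}$ and $A=\Theta$ respectively, and interpolate. We get
$$\sup_{[j,j+1)}|u|_{m,p}\le\Theta\nu^{-\gamma}\qquad(p\ge k).$$
This proves (a).

### Part (b)

The upper bound is Theorem 1. For the lower bound we use the energy balance, as in [B1]. We must first check that the injected energy is not all lost immediately after the kicks.

By (1), $|\partial_tP_\ell u|_1\le\Theta\ell^{-2}$ for $\ell\le1$. Combining this with (23) and taking $\ell=s^{1/3}$, we get for $0<s<1$
$$|u(j)|_2^2-|u(j+s)|_2^2\le\Theta\,|u(j+s)-u(j)|_1\le\Theta s^{1/(3k)}.$$
Choose $\tau_0<1/2$ so that the expectation of the right side is at most $I_0/2$ for $s\le2\tau_0$. Independence and $\mathbb E\zeta_j=0$ give $\mathbb E|u(j)|_2^2=\mathbb E|u(j^-)|_2^2+I_0$. Hence
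$$\mathbb E|u(j+s)|_2^2\ge\mathbb E|u(j^-)|_2^2+I_0/2\qquad(0\le s\le2\tau_0).\tag{24}$$
It is enough to prove the lower bounds for $\tau=\tau_0$. Put
$$\Delta_j=|u(j+\tau_0)|_2^2-|u((j+1)^-)|_2^2=2\nu\int_{j+\tau_0}^{j+1}|u_x|_2^2\,ds.$$
Sum over the periods contained in $[t,t+T]$, of which there are at least $T-2$. Using (24), telescoping, and the bound $|u(j^-)|_2\le C$, we get for $T\ge T_0$ large
$$\frac1T\sum_j\mathbb E\Delta_j\ge\frac{(T-2)I_0/2-C}T\ge\frac{I_0}4.\tag{25}$$

Thus $\langle\nu|u_x|_2^2\rangle\ge I_0/8$. On the other hand, $\nu|u_x|_2^2\le C$ on $\mathcal T_{\tau_0}$ by Theorem 1. So the set $\mathcal A=\{\nu|u_x|_2^2\ge I_0/16\}$ satisfies $\langle\mathbf 1_{\mathcal A}\rangle\ge c$.

Fix $q\in(p_*,2)$. On $\mathcal A$, at times in $\mathcal T_{\tau_0}$, Theorem 1 gives
$$I_0/16\le\nu|u_x|_\infty^{2-q}|u_x|_q^q\le C(\nu|u_x|_\infty)^{2-q}.$$
Since $|u_{xx}|\le C\nu^{-2}$, it follows that $|u_x|\ge c/\nu$ on an arc of length $c\nu$. Hence $|u|_{1,p}\ge c\nu^{-1+1/p}$ for every $p$. By (5), for all $m\ge1$,
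$$|u|_{m,p}\ge c|u|_{1,mp}^m\ge c\nu^{-m+1/p}.$$
This proves the lower bound for $m\ge1$ and every $n>0$.

For $m=0$, let $s\in[j+\tau_0,j+2\tau_0]$. Then $\mathbb E|u(s)|_2^2\ge I_0/2$ by (24), and $|u(s)|_\infty\le C$. So $|u(s)|_1\ge c$ with probability at least $c$. This completes (b).

### Part (c)

By (22) and (4), $|\delta_\ell u|_k^k\le C\ell$ on $\mathcal T_\tau$. Since $|u|\le C$ there, the upper bound follows.

For the lower bound take $\tau=\tau_0$. We use the Kármán–Howarth identity for a general flux. Put
$$\Phi(a,b)=\int_a^b(v-a)(b-v)f''(v)\,dv=(b-a)\big(f(a)+f(b)\big)-2\int_a^bf.$$
By periodicity,
$$\int\Phi(u(x),u(x+r))\,dx=\int\big[f(u(x))u(x+r)-u(x)f(u(x+r))\big]\,dx.$$
Equation (1) then shows that $R=\ell^{-1}\int_0^\ell\!\int u(x)u(x+r)\,dx\,dr$ satisfies
$$R'=\frac1\ell\int\Phi(u(x),u(x+\ell))\,dx-\frac2\ell\int g\,\delta_\ell u\,dx,\qquad g=\nu u_x.\tag{26}$$
On $\mathcal T_{\tau_0}$ we also have $\big|R-|u|_2^2\big|\le C\ell^{1/k}$.

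Let $\eta\in(0,1)$, and let $N_\eta$ be the measure of $\{x:|\delta_\ell u|>\eta\}$. Since $|\Phi(a,b)|\le(b-a)^2\big|\int_a^b|f''|\big|$, estimate (4) bounds the first term of (26) in absolute value by $C\eta^2+CN_\eta/\ell$.

For the second term, split according to whether $|g|\le\eta$. Theorem 1 gives
$$|g|_q^q+|g|_2^2\le C\nu,\qquad |\delta_\ell u|_2\le\ell|u_x|_2\le C\ell\nu^{-1/2}.$$
So the two parts are bounded by $C\eta^{1-q/2}$ and $C\nu/(\eta\ell)$.

Integrate (26) over each $[j+\tau_0,j+1)$ and use (25):
$$\frac{I_0}4\le C\Big(\ell^{1/k}+\eta^2+\eta^{1-q/2}+\frac\nu{\eta\ell}\Big)+\frac C\ell\langle N_\eta\rangle.$$
Fix $\eta$ small, and then require $\ell$ and $\nu/\ell$ to be small. We obtain $\langle N_\eta\rangle\ge c\ell$, and so $\langle|\delta_\ell u|_p^p\rangle\ge c\eta^p\ell$. ∎

## 7. Proof of Proposition 3

Let $N=\lceil\nu^{-1/2}\rceil$, so that $\nu N^2\le4$. Take
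$$u_0=\epsilon\sin2\pi Nx,\qquad\epsilon=\delta N^{-1/k},\qquad0<\delta\le1.$$
The maximum principle gives $|u|\le\epsilon$, and therefore $|f(u)-f(0)-f'(0)u|\le C\epsilon^{k+1}$. The $N$-th Fourier coefficient satisfies
$$\hat u_N'=-\big(4\pi^2\nu N^2+2\pi iNf'(0)\big)\hat u_N+O(N\epsilon^{k+1}),$$
where $N\epsilon^{k+1}=\delta^k\epsilon$. For $t\le t_1$ it follows that
$$|\hat u_N(t)|\ge\epsilon\big(\tfrac12e^{-16\pi^2t_1}-Ct_1\delta^k\big).$$
Fix $\delta$, depending only on $f$ and $t_1$, so that the bracket is positive. Then
$$|u(t)|_{1,1}\ge2\pi N|\hat u_N(t)|\ge cN^{1-1/k}\ge c\nu^{-\beta}.\qquad∎$$
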